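\documentclass{article}

\title{The quantum communication complexity of graph connectivity in a bounded number of rounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage[margin=1.5in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Ent}{\mathcal{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}

\numberwithin{equation}{section}

\begin{document}

\maketitle

\begin{abstract}
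Suppose that the edges of a graph on $n$ vertices are divided between two players. How many qubits must they exchange to learn whether the graph is connected? We answer this question for protocols with a bounded number of rounds: $\Theta(n\log n)$ qubits are necessary and sufficient, even with shared entanglement. More generally $r$ rounds require $\Omega((n\log n)/r)$ qubits, which improves on the known linear bound whenever $r=o(\log n)$. The same holds for bipartiteness, acyclicity and planarity, and this determines the memory that a quantum streaming algorithm needs for these problems in a bounded number of passes. The proof rests on an entropy inequality for group actions, which we derive from Schur orthogonality.
\end{abstract}

\section{Introduction}

\subsection{Classical protocols}

Let Alice and Bob each hold a set of edges on the vertex set $[n]=\{1,\dots,n\}$, and suppose they wish to decide whether the union of these sets is a connected graph. One message is enough: Alice describes a spanning forest of her edges, using $O(n\log n)$ bits. Hajnal, Maass and Tur\'an \cite{HMT} proved that no deterministic protocol improves on this by more than a constant factor. They treated $s$--$t$ connectivity and bipartiteness as well, and \v{D}uri\v{s} and Pudl\'ak \cite{DP} treated planarity.

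In stronger models a linear lower bound is comparatively easy to obtain, and the difficulty lies in the logarithm. For randomized protocols the bound $\Omega(n)$ goes back to Babai, Frankl and Simon \cite{BFS}. Raz and Spieker \cite{RS} proved that nondeterministic protocols need $\Omega(n\log\log n)$ bits, and the nondeterministic problem was recently settled by Zhang \cite{Zhang}. Sun and Woodruff \cite{SW} obtained the bound $\Omega(n\log n)$ for randomized protocols with a single message, and hence for streaming algorithms with a single pass.

In this paper we ask whether the logarithm survives when the messages are quantum. Our main result, Theorem \ref{main}, shows that it does for every fixed number of messages.

\subsection{The quantum setting}

By a \emph{quantum protocol with $r$ messages} (or rounds) we mean the following. The players begin with a finite-dimensional pure state, which may be entangled between them but does not depend on their inputs. They then take turns. On the $j$-th turn a player applies a unitary, depending on that player's input, to the registers in their possession, and hands $q_j$ qubits to the other player. After $r$ turns one of the players applies a last such unitary and measures some qubits to produce the output. The \emph{cost} of the protocol is $q=q_1+\dots+q_r$. Random coins and intermediate measurements can be simulated in this model without charge. All logarithms are to base $2$.

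Ivanyos, Klauck, Lee, Santha and de Wolf \cite{IKLSW} showed that quantum protocols for connectivity cost $\Omega(n)$, which left a gap of $\log n$ to the spanning forest protocol. We know of no superlinear bound in the literature for quantum protocols with two or more messages. We prove

\begin{thm}\label{main}
There are absolute constants $c>0$ and $n_0$ with the following property. Let $n\ge n_0$ and $1\le r\le n^{1/4}$. A quantum protocol with $r$ messages that decides whether an $n$-vertex graph is connected, with error at most $1/3$ on every input, has cost
\begin{equation}\label{main_bound}
q\ \ge\ c\,\frac{n\log n}{r}.
\end{equation}
This remains true if the graph is promised to be either one cycle or a disjoint union of two cycles.
\end{thm}

\begin{remark}
For $r\ge \log n$ the inequality \eqref{main_bound} is already implied by the linear bound of \cite{IKLSW}. So the restriction on $r$ is harmless, and the theorem is of interest when $r=o(\log n)$. We do not determine the complexity of connectivity when the number of messages is unrestricted; see Appendix \ref{app}.
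\end{remark}

The graphs in the proof serve for several other problems.

\begin{cor}\label{others}
The bound \eqref{main_bound} also holds for $s$--$t$ connectivity, bipartiteness, acyclicity and planarity, and (when $n$ is even) for the existence of a perfect matching. For every fixed $r$, connectivity and the first four of these problems have quantum communication complexity $\Theta(n\log n)$ with $r$ messages.
\end{cor}

A \emph{quantum streaming algorithm} reads a list of the edges of a graph, possibly several times over. On reading an edge it applies to its memory a quantum channel, which may depend on the edge and on the time.

\begin{cor}\label{streaming}
For $1\le p\le \log n$, a quantum streaming algorithm that makes $p$ passes and decides connectivity, $s$--$t$ connectivity, bipartiteness, acyclicity or planarity with error at most $1/3$ needs $\Omega((n\log n)/p^2)$ qubits of memory. For fixed $p$ the memory required is $\Theta(n\log n)$.
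\end{cor}

\subsection{Chasing a subset}\label{subsec:chasing}

Theorem \ref{main} comes from a sharp bound for a problem about permutations. Let $w$ be even and let $\pi_1,\pi_2,\dots$ be elements of the symmetric group $S_w$. Alice holds the $\pi_j$ with $j$ odd and Bob those with $j$ even. Put
\begin{equation}\label{U_def}
U_0:=\{1,\dots,w/2\},\qquad U_j:=\pi_j(U_{j-1}).
\end{equation}
If Alice speaks first, the players can announce $U_1,U_2,\dots$ in turn, at a price of $w$ bits each. We show that getting ahead of this schedule is as expensive as sending a whole permutation.

\begin{thm}\label{chasing}
Let $w$ be even and sufficiently large, let $1\le s\le \sqrt{w}$, and let $\pi_1,\dots,\pi_{s+1}\in S_w$ be independent and uniform. Consider a quantum protocol with $s$ messages in which Bob speaks first. If the receiver of the last message outputs $U_{s+1}$ with probability at least $1/9$, then the cost is at least $(w\log w)/150$.
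\end{thm}

\begin{remark}
Bob can send $\pi_2$ as his first message, after which the $j$-th message can be $U_{j+1}$ for every $j\ge2$. This costs at most $w\log w+sw$ bits, so the theorem has the right order of magnitude for $s=O(\log w)$.
\end{remark}

\begin{remark}
The problem is a relative of pointer chasing, where a single point is followed through a sequence of maps $[w]\to[w]$; see \cite{NW} for classical protocols and \cite{KNTZ,JRSbit,JRS} for quantum ones. (A different set-valued variant appears in \cite{GO}.) The superlinear quantum bound of Jain, Radhakrishnan and Sen \cite{JRS} for pointer chasing has the shape $w\log\cdots\log w$, with one logarithm for each round. Following a subset lets us keep a single logarithm.
\end{remark}

\section{Cycles and subsets}

\subsection{An outline of the argument}

In this section we turn a protocol for connectivity into one that finds the last subset in \eqref{U_def}. Most of the remaining work goes into Theorem \ref{chasing}. There we show by induction that after $j$ messages the set $U_j$ still has nearly full entropy for the player who does not hold $\pi_j$.

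The reason for the inductive step is as follows. If $k$ is a small multiple of $\log w$, the images of $k$ typical subsets under a uniform permutation $\pi$ are close to independent. A player who could save $\delta w$ bits in predicting each of these images would therefore know about $\delta kw$ bits of $\pi$. This is not a proof when the player's knowledge is quantum, since one prediction may destroy the state needed for the next. Sections \ref{sec:reps} and \ref{sec:entropy} supply a rigorous substitute, valid for any action of a finite group, and Section \ref{sec:proofs} carries out the induction.

\subsection{From parities to cycles}

We give Bob an additional input $V\subseteq[w]$. The next lemma encodes the parity of $|U_t\cap V|$ by the familiar device of a double cover.

\begin{lem}\label{graph}
Let $t\ge1$, let $w\ge 2$ be even and let $n\ge 4(t+1)w+2$. To each $(\pi_1,\dots,\pi_t,V)$ one can attach a graph on a fixed set of $n$ vertices, with two distinguished vertices $x,x'$ and a distinguished edge that do not depend on the input, so that the following hold.
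\begin{enumerate}[i)]
\item The edges fall into two sets of fixed sizes, one determined by Alice's input and the other by Bob's.
\item If $|U_t\cap V|$ is odd, the graph is a cycle of length $n$.
\item If $|U_t\cap V|$ is even, the graph is a disjoint union of two cycles, one through $x$ and the other through $x'$, and the first has odd length.
\end{enumerate}
\end{lem}

\begin{proof}
Start with the $4(t+1)w$ vertices $(j,i,\pm,e)$, where $0\le j\le t$, $i\in[w]$ and $e\in\mathbb{Z}/2\mathbb{Z}$. For $1\le j\le t$ the holder of $\pi_j$ joins $(j-1,i,\pm,e)$ to $(j,\pi_j(i),\pm,e)$, with the same sign at both ends. Bob also joins $(t,i,+,e)$ to $(t,i,-,e+\one_V(i))$. Write
\[
x_{i,e}:=(0,i,+,e),\qquad y_{i,e}:=(0,i,-,e),\qquad \beta_i:=\one_V(\pi_t\cdots\pi_1(i)).
\]
The edges so far form $2w$ disjoint paths, each with $2(t+1)$ vertices, and the path that starts at $x_{i,e}$ ends at $y_{i,e+\beta_i}$. All further edges are independent of the input, and we give them to Bob.

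Let $h=w/2$. For $i<h$ and both values of $e$, join $y_{i,e}$ to $x_{i+1,e}$. This produces two paths, running from $x_{1,e}$ to $y_{h,e+\beta}$, where
\[
\beta=\beta_1+\dots+\beta_h\equiv |U_t\cap V| \pmod 2.
\]
For $i>h$ join $x_{i,0}$ to $x_{i,1}$. Whatever the value of $\beta_i$, this produces a path with ends $y_{i,0}$ and $y_{i,1}$. Join $y_{h,0}$ to $y_{h+1,0}$, and $y_{i,1}$ to $y_{i+1,0}$ for $h<i<w$. The path that ended at $y_{h,0}$ now continues to $y_{w,1}$, taking in all the paths with $i>h$.

Finally, connect $y_{w,1}$ to $x_{1,0}$ through one new vertex, and $y_{h,1}$ to $x_{1,1}$ by a path through all the remaining new vertices. If $\beta=1$ we have a single cycle. If $\beta=0$ we have two cycles, which separate $x:=x_{1,0}$ from $x':=x_{1,1}$. The one through $x$ consists of some of the original paths and one new vertex, so its length is odd. Any of the fixed edges may be taken as the distinguished edge.
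\end{proof}

\subsection{Recovering the subset}

A quantum protocol for the parity can be made to reveal all of $U_t$. The argument is that of Cleve, van Dam, Nielsen and Tapp \cite{CDNT}, which builds on \cite{BV}. We repeat it in order to count the messages.

\begin{lem}\label{fourier}
Suppose that a protocol with $r$ messages and cost $q$, in which Bob speaks first, computes $|U_t\cap V| \bmod 2$ with error at most $1/3$ on every input. Then there is a protocol with $2r$ messages and cost $2q$, in which Bob speaks first, at the end of which Bob outputs $U_t$ with probability at least $1/9$.
\end{lem}

\begin{proof}
Fix the permutations. Let $\chi$ be the initial state, let $W_V$ be the unitary carried out by the given protocol, and let $Z$ multiply by $-1$ when the output qubit is $1$. Then
\[
\langle \chi, W_V^*ZW_V\chi\rangle=(-1)^{|U_t\cap V|}\gamma_V,\qquad \gamma_V\ge 1/3.
\]
Bob prepares a register in the state $2^{-w/2}\sum_V|V\rangle$. The players run the protocol with Bob's unitaries controlled on this register, apply $Z$, and run the protocol backwards. This takes $2r$ alternating messages, of which the last goes to Bob. He then applies a Hadamard gate to each of the $w$ qubits of the register. The amplitude of $|U_t\rangle\otimes\chi$ in the resulting state is $2^{-w}\sum_V\gamma_V\ge1/3$, so measuring the register gives $U_t$ with probability at least $1/9$.
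\end{proof}

\section{Representations and orbit counting}\label{sec:reps}

\subsection{Definitions}

Let a finite group $G$ act on a finite set $\XX$, and let $M$ be the permutation representation on $\CC^{\XX}$. We write $\EE_g$ for the uniform average over $G$. For an integer $k\ge1$ put
\[
\Delta_k:=\text{the number of orbits of $G$ on $\XX^{2k+2}$}.
\]
In our application $G=S_w$ and $\XX$ is the set of subsets of $[w]$. The orbit of a tuple of subsets is determined by the sizes of the cells of its Venn diagram, so in this case
\begin{equation}\label{orbits}
\Delta_k\le (w+1)^{4^{k+1}}.
\end{equation}

Let $\HH$ be a finite-dimensional Hilbert space. A \emph{predictor} is a family of positive semidefinite operators $(Q_{u,v})_{u,v\in\XX}$ on $\HH$ such that $\sum_vQ_{u,v}\preceq I$ for every $u$. One should think of $(Q_{u,v})_v$ as a measurement that attempts to guess $gu$. To a predictor we attach the operators
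\begin{equation}\label{N_def}
N(g):=\sum_{u\in\XX}Q_{u,gu}=\sum_{u,v\in\XX}\one[gu=v]\,Q_{u,v}.
\end{equation}
In the state $\rho$, the expected number of points $u$ for which the guess is right is $\tr(N(g)\rho)$.

We say that $\phi\colon G\to\HH$ has \emph{degree $k$} if it is a linear combination, with coefficients in $\HH$, of the functions $\one[gu_1=v_1]\cdots\one[gu_k=v_k]$. These functions are the matrix coefficients of $M^{\otimes k}$.

We need two standard facts (see \cite[Ch.~2]{Serre}). The first is Schur orthogonality: matrix coefficients of inequivalent irreducible unitary representations are orthogonal, and if $\lambda$ is irreducible of dimension $d_\lambda$ then
\begin{equation}\label{schur}
\EE_g\,|\tr(\lambda(g)Z)|^2=\frac{\|Z\|^2}{d_\lambda},
\end{equation}
where $\|Z\|^2=\tr(Z^*Z)$. The second is that the squares of the multiplicities in a permutation representation add up to the number of orbits on pairs. For $M^{\otimes(k+1)}$ this number is $\Delta_k$.

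\subsection{States of low degree}

\begin{proposition}\label{low_degree}
For every predictor and every $\phi\colon G\to\HH$ of degree $k$,
\[
\EE_g\,\langle\phi(g),N(g)\phi(g)\rangle\ \le\ \Delta_k\,\EE_g\|\phi(g)\|^2.
\]
\end{proposition}

\begin{proof}
We first treat a single irreducible representation $\lambda$, acting on a space $V_\lambda$. Let $m_{\lambda\nu}$ be the multiplicity of the irreducible representation $\nu$ in $\lambda\otimes M$, let $\Pi_\nu$ be the projection on its isotypic component, and set
\[
K:=\sum_\nu\frac{m_{\lambda\nu}}{d_\nu}\,\Pi_\nu,\qquad c_\lambda:=\tr K=\sum_\nu m_{\lambda\nu}^2.
\]
Let $W$ be an operator on $V_\lambda\otimes\CC^\XX$. In a basis adapted to an orthogonal decomposition into irreducibles we have $\tr((\lambda\otimes M)(g)W)=\sum_\nu\tr(\nu(g)W_\nu)$, where $W_\nu$ is the sum of the $m_{\lambda\nu}$ diagonal blocks of $W$ belonging to $\nu$. By Cauchy--Schwarz, $\|W_\nu\|^2\le m_{\lambda\nu}\|\Pi_\nu W\|^2$. Hence Schur orthogonality gives
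\begin{equation}\label{K_bound}
\EE_g\,\big|\tr\big((\lambda\otimes M)(g)W\big)\big|^2\le\tr(W^*KW).
\end{equation}

Take $W=Z\otimes|u\rangle\langle v|$ with $Z\in\mathrm{End}(V_\lambda)$. The trace on the left of \eqref{K_bound} is then $\one[gu=v]\tr(\lambda(g)Z)$, and we obtain
\begin{equation}\label{Ku_bound}
\EE_g\,\one[gu=v]\,|\tr(\lambda(g)Z)|^2\le\tr(Z^*K_uZ),
\end{equation}
where $K_u:=(I\otimes\langle u|)\,K\,(I\otimes|u\rangle)\succeq0$. The point is that the right hand side does not depend on $v$. Moreover $\sum_uK_u$ is the partial trace of $K$ over $\CC^\XX$. As $K$ commutes with $\lambda\otimes M$, this partial trace commutes with $\lambda$, and Schur's lemma gives
\begin{equation}\label{Ku_sum}
\sum_uK_u=\frac{c_\lambda}{d_\lambda}\,I.
\end{equation}

For $\xi=\sum_iZ_i\otimes f_i\in\mathrm{End}(V_\lambda)\otimes\HH$ define $\phi_\xi(g):=\sum_i\tr(\lambda(g)Z_i)f_i$. We let $K_u$ act on $\mathrm{End}(V_\lambda)$ by left multiplication, which is again a positive semidefinite operator. Applying \eqref{Ku_bound} to the coordinates of $(I\otimes Q_{u,v}^{1/2})\xi$ in an orthonormal basis of $\HH$, we find
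\[
\EE_g\,\one[gu=v]\,\langle\phi_\xi(g),Q_{u,v}\phi_\xi(g)\rangle\le\langle\xi,(K_u\otimes Q_{u,v})\xi\rangle.
\]
Sum over $v$ using $\sum_vQ_{u,v}\preceq I$, and then over $u$ using \eqref{Ku_sum}. Together with \eqref{schur} this yields
\begin{equation}\label{one_irrep}
\EE_g\,\langle\phi_\xi(g),N(g)\phi_\xi(g)\rangle\le\frac{c_\lambda}{d_\lambda}\|\xi\|^2=c_\lambda\,\EE_g\|\phi_\xi(g)\|^2.
\end{equation}

Now let $\phi$ have degree $k$, and let $\Lambda$ be the set of irreducible representations occurring in $M^{\otimes k}$. Then $\phi=\sum_{\lambda\in\Lambda}\phi_\lambda$, where the $\phi_\lambda$ are pairwise orthogonal and each is of the form just considered. By the triangle inequality for the seminorm $(\EE_g\langle\phi,N\phi\rangle)^{1/2}$, followed by \eqref{one_irrep} and Cauchy--Schwarz,
\[
\EE_g\langle\phi,N\phi\rangle\le\Big(\sum_{\lambda\in\Lambda}\big(c_\lambda\,\EE_g\|\phi_\lambda\|^2\big)^{1/2}\Big)^2\le\Big(\sum_{\lambda\in\Lambda}c_\lambda\Big)\,\EE_g\|\phi\|^2.
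\]
Finally, $\sum_{\lambda\in\Lambda}m_{\lambda\nu}$ is at most the multiplicity of $\nu$ in $M^{\otimes(k+1)}$, and so
\[
\sum_{\lambda\in\Lambda}c_\lambda\le\sum_\nu\Big(\sum_{\lambda\in\Lambda}m_{\lambda\nu}\Big)^2\le\Delta_k.\qedhere
\]
\end{proof}

\subsection{General states}

The states arising in a protocol need not have low degree. We remove this hypothesis by passing to a high moment of $N(g)$. The step is modelled on Liu's treatment of quantum advice in the random oracle model \cite{Liu}, where ratios of consecutive moments play the same role.

\begin{proposition}\label{one_shot}
Let $\omega$ and $(\rho_g)_{g\in G}$ be operators on $\HH$ with $0\preceq\rho_g\preceq\omega$ and $\tr\rho_g\le1$ for all $g$. For every predictor and every $k\ge1$,
\[
\EE_g\tr(N(g)\rho_g)\le\Delta_k\,(\tr\omega)^{1/(2k)}.
\]
\end{proposition}

\begin{proof}
Put $\mu_j:=\EE_g\tr(N(g)^j\omega)$. By \eqref{N_def}, for each $f\in\HH$ the function $g\mapsto N(g)^kf$ has degree $k$. We apply Proposition \ref{low_degree} with $f$ running over the eigenvectors of $\omega$, and weight by the eigenvalues. The result is
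\[
\mu_{2k+1}\le\Delta_k\,\mu_{2k}.
\]
Diagonalizing each $N(g)$ shows that the $\mu_j$ are the moments of a positive measure on $[0,\infty)$ of total mass $\tr\omega$. H\"older's inequality therefore gives $\mu_{2k}^{2k+1}\le\mu_{2k+1}^{2k}\tr\omega$, and so $\mu_{2k}\le\Delta_k^{2k}\tr\omega$.

In the same way the numbers $\EE_g\tr(N(g)^j\rho_g)$ are the moments of a positive measure of mass at most $1$. Thus
\[
\big(\EE_g\tr(N(g)\rho_g)\big)^{2k}\le\EE_g\tr(N(g)^{2k}\rho_g)\le\mu_{2k}\le\Delta_k^{2k}\tr\omega.\qedhere
\]
\end{proof}

\section{An entropy inequality for group actions}\label{sec:entropy}

\subsection{Background}

For a positive semidefinite operator $\tau$, of any trace, we write $S(\tau):=-\tr(\tau\log\tau)$. Suppose that $T$ is a classical random variable and that $\sigma_v$ is the state of a system $A$ on the event $T=v$, normalized to have trace $\mathbb{P}(T=v)$. Then the conditional entropy is
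\[
H(T\mid A):=\sum_vS(\sigma_v)-S\Big(\sum_v\sigma_v\Big).
\]
It does not decrease when a channel is applied to $A$ (the data processing inequality). The two reduced states of a unit vector $\Psi\in A\otimes B$ have the same entropy, which we denote by $\Ent(\Psi)$.

We use two further standard facts. For all of this material see \cite{Wilde}.

First, let $\tau$ be a state and $\epsilon>0$. The eigenvalues of $\tau^{\otimes m}$ lying between $2^{-m(S(\tau)+\epsilon)}$ and $2^{-m(S(\tau)-\epsilon)}$ have a sum tending to $1$ as $m\to\infty$. This is the weak law of large numbers.

Second, if $\tau$ is a state and $\Pi$ is a projection, the gentle measurement lemma asserts that
\begin{equation}\label{gentle}
\|\tau-\Pi\tau\Pi\|_1\le2\sqrt{1-\tr(\Pi\tau)}.
\end{equation}

\subsection{The inequality}

The next theorem is our main tool. It says that if Bob's system has little information about a point $U$ chosen by Alice, and Alice's system has limited information about a group element $Y$ chosen by Bob, then Alice has little information about $YU$.

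\begin{thm}\label{entropy}
Let $\Psi\in A\otimes B$ be a unit vector. Let $U\in\XX$ be the outcome of a projective measurement on $A$, and let $Y\in G$ be the outcome of a projective measurement on $B$. Assume that $Y$ is uniformly distributed, and let $\Psi_g$ be the state obtained from $\Psi$ by conditioning on $Y=g$. Then for every $k\ge1$,
\begin{equation}\label{entropy_ineq}
H(YU\mid A)\ \ge\ H(U\mid B)-\frac{\Ent(\Psi)-\EE_g\,\Ent(\Psi_g)}{2k}-\log\Delta_k.
\end{equation}
Here $H(U\mid B)$ refers to the state in which only $U$ has been measured, and $H(YU\mid A)$ to the state in which both $U$ and $Y$ have been measured.
\end{thm}

\begin{remark}
It matters for our application that $H(U\mid B)$ appears with coefficient exactly $1$, since we shall use \eqref{entropy_ineq} once for every message.
\end{remark}

\begin{proof}
Let $P_u$ be the projections of the measurement on $A$, and let $\rho_g$ be the reduced state of $\Psi_g$ on $A$. Define
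\[
\rho:=\EE_g\rho_g,\qquad\sigma_v:=\EE_g\sum_{u:\,gu=v}P_u\rho_gP_u,\qquad\sigma:=\sum_v\sigma_v=\sum_uP_u\rho P_u,
\]
and
\[
a:=\EE_gS(\rho_g),\qquad b:=S(\rho),\qquad c:=S(\sigma),\qquad d:=\sum_vS(\sigma_v).
\]
Then $H(YU\mid A)=d-c$ and $\Ent(\Psi)-\EE_g\Ent(\Psi_g)=b-a$. The two reduced operators of the vector $P_u\Psi$ have the same nonzero eigenvalues, and so $H(U\mid B)=\sum_uS(P_u\rho P_u)-b=c-b$. We must therefore prove that
\begin{equation}\label{goal}
d-2c+b+\frac{b-a}{2k}+\log\Delta_k\ge0.
\end{equation}

We apply Proposition \ref{one_shot} to the group $G^m$ acting on $\XX^m$, whose orbit count is $\Delta_k^m$. For $\bg\in G^m$ and $\bu,\bv\in\XX^m$, write $\rho_\bg$, $P_\bu$ and $\sigma_\bv$ for the corresponding tensor products. Fix $\epsilon>0$. Let $\Pi_\bg$, $\Pi$, $\Gamma$ and $\Gamma_\bv$ be the spectral projections of $\rho_\bg$, $\rho^{\otimes m}$, $\sigma^{\otimes m}$ and $\sigma_\bv$ for the interval $[2^{-m(z+\epsilon)},2^{-m(z-\epsilon)}]$, with $z=a$, $b$, $c$ and $d$ respectively. We use the law of large numbers for the four states $\bigoplus_g|G|^{-1}\rho_g$, $\rho$, $\sigma$ and $\bigoplus_v\sigma_v$. It shows that each of
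\begin{equation}\label{typical}
\EE_\bg\tr(\Pi_\bg\rho_\bg),\qquad\tr(\Pi\rho^{\otimes m}),\qquad\tr(\Gamma\sigma^{\otimes m}),\qquad\sum_\bv\tr(\Gamma_\bv\sigma_\bv)
\end{equation}
tends to $1$ as $m\to\infty$. Set
\[
\widetilde\rho_\bg:=\Pi\,\Pi_\bg\rho_\bg\Pi_\bg\,\Pi,\qquad Q_{\bu,\bv}:=\Pi P_\bu\,\Gamma\,\Gamma_\bv\,\Gamma\, P_\bu\Pi.
\]
We need three estimates for these operators.

First, $\tr\widetilde\rho_\bg\le1$ and $\widetilde\rho_\bg\preceq\omega:=2^{-m(a-\epsilon)}\Pi$. The rank of $\Pi$ is at most $2^{m(b+\epsilon)}$, so
\begin{equation}\label{est1}
\tr\omega\le2^{m(b-a+2\epsilon)}.
\end{equation}

Second, $\Gamma_\bv\preceq2^{m(d+\epsilon)}\sigma_\bv$ and $\Gamma\sigma^{\otimes m}\Gamma\preceq2^{-m(c-\epsilon)}\Gamma$. It follows that
\[
\sum_\bv Q_{\bu,\bv}\preceq2^{m(d-c+2\epsilon)}\,\Pi P_\bu\Gamma P_\bu\Pi.
\]
The operator $\Pi P_\bu\Gamma P_\bu\Pi$ has the same largest eigenvalue as $\Gamma P_\bu\Pi P_\bu\Gamma$. Since $\Pi\preceq2^{m(b+\epsilon)}\rho^{\otimes m}$ and $P_\bu\rho^{\otimes m}P_\bu\preceq\sigma^{\otimes m}$, this eigenvalue is at most $2^{m(b-c+2\epsilon)}$. Hence
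\begin{equation}\label{est2}
\sum_\bv Q_{\bu,\bv}\preceq2^{m(d-2c+b+4\epsilon)}I,
\end{equation}
and the $Q_{\bu,\bv}$ become a predictor on division by the scalar on the right.

Third, consider $R_\bg:=\sum_\bu P_\bu\Gamma\,\Gamma_{\bg\bu}\Gamma P_\bu$, which satisfies $0\preceq R_\bg\preceq I$. By \eqref{gentle}, \eqref{typical} and the concavity of the square root, $\EE_\bg\|\widetilde\rho_\bg-\rho_\bg\|_1\to0$. Thus
\begin{align}
\notag\EE_\bg\sum_\bu\tr(Q_{\bu,\bg\bu}\,\widetilde\rho_\bg)&=\EE_\bg\tr(R_\bg\widetilde\rho_\bg)=\EE_\bg\tr(R_\bg\rho_\bg)+o(1)\\
\label{est3}&=\sum_\bv\tr(\Gamma_\bv\,\Gamma\sigma_\bv\Gamma)+o(1)=1+o(1).
\end{align}
For the last equality we applied \eqref{gentle} to the state $\bigoplus_\bv\sigma_\bv$ and the projection $\bigoplus_\bv\Gamma$, and then used \eqref{typical} once more.

Inserting \eqref{est1}, \eqref{est2} and \eqref{est3} into Proposition \ref{one_shot} gives
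\[
1+o(1)\le2^{m(d-2c+b+4\epsilon)}\,\Delta_k^m\,2^{m(b-a+2\epsilon)/(2k)}.
\]
Take logarithms, divide by $m$, and let $m\to\infty$ and then $\epsilon\to0$. This proves \eqref{goal}.
\end{proof}

\section{Protocols and entropy}\label{sec:proofs}

\subsection{On Theorem \ref{chasing}}

As in earlier work on quantum pointer chasing \cite{KNTZ,JRSbit,JRS}, we run the protocol on a superposition of all inputs and follow the first step of the chain that has not yet been communicated. The losses coming from \eqref{entropy_ineq} turn out to telescope.

\begin{proof}[Proof of Theorem \ref{chasing}]
Give the holder of each $\pi_i$ a register containing the uniform superposition over $S_w$, and control that player's unitaries on these registers. Let $\Psi_j$ be the global pure state just after the $j$-th message has arrived, and let $\Psi_0$ be the initial state. The input registers serve only as controls, so measuring any of them commutes with the protocol. In particular their values are independent and uniform at all times.

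For $J\subseteq[s+1]$, condition $\Psi_j$ on the values of $(\pi_i)_{i\in J}$, take the entropy $\Ent$ of the resulting pure state across the cut between the players, and average over these values. Call the result $\Ent_j(J)$. It has three properties.
\begin{enumerate}[i)]
\item $\Ent_0(J)$ does not depend on $J$, being the entropy of the initial shared state. We denote it by $\Ent_0$.
\item $|\Ent_j(J)-\Ent_{j-1}(J)|\le q_j$. Indeed, local unitaries do not change $\Ent$. Moving one qubit across the cut changes it by at most $1$, by subadditivity and the Araki--Lieb inequality.
\item $\Ent_j(J')\le\Ent_j(J)$ if $J\subseteq J'$. Indeed, a measurement on one side preserves the average reduced state of the other side, and entropy is concave.
\end{enumerate}

Let $1\le j\le s$. Since Bob speaks first, the $j$-th message is received by the holder of $\pi_j$. Let $A_j$ consist of all the registers of that player in $\Psi_j$, and let $B_j$ consist of the other player's registers, which include that of $\pi_{j+1}$. Once $\pi_1,\dots,\pi_{j-1}$ are fixed, $U_j$ is the outcome of a projective measurement on $A_j$, and $\pi_{j+1}$ is the uniform outcome of a projective measurement on $B_j$. Define
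\[
h_j:=H(U_j\mid B_j,\pi_1,\dots,\pi_{j-1}),\qquad I_j:=\Ent_j([j-1])-\Ent_j([j-1]\cup\{j+1\}),
\]
where conditioning on permutations means averaging over their values. Let $h_{s+1}$ be the entropy of $U_{s+1}$ given the output of the protocol. We claim that for every $k\ge1$,
\begin{equation}\label{step}
h_{j+1}\ge h_j-\frac{I_j}{2k}-\log\Delta_k\qquad(1\le j\le s).
\end{equation}

To see this, apply Theorem \ref{entropy} with $U=U_j$ and $Y=\pi_{j+1}$ for each value of $\pi_1,\dots,\pi_{j-1}$, and average. The right hand side of \eqref{step} is then a lower bound for $H(U_{j+1}\mid A_j,\pi_1,\dots,\pi_{j-1})$, computed after $U_j$ and $\pi_{j+1}$ have been measured. Now apply the following channel to $A_j$. Measure $\pi_j$, which refines the measurement of $U_j$; apply the player's next unitary; and discard the qubits of the next message. For $j<s$, what remains is exactly $B_{j+1}$ together with the value of $\pi_j$. So \eqref{step} follows from data processing. For $j=s$ we use instead the channel that measures the player's inputs and produces the output, and then drop the conditioning on $\pi_1,\dots,\pi_{s-1}$. This proves the claim.

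Next we bound the sum of the $I_j$. By iii),
\[
I_j\le\Ent_j([j-1])-\Ent_j([j+1])=\sum_{e=0}^1\big(\Ent_j([j-1+e])-\Ent_j([j+e])\big).
\]
For each $e\in\{0,1\}$, properties i) and ii) give
\begin{align*}
\sum_{j=1}^s\big(\Ent_j([j-1+e])-\Ent_j([j+e])\big)&\le\sum_{j=1}^s\big(q_j+\Ent_{j-1}([j-1+e])-\Ent_j([j+e])\big)\\
&=q+\Ent_0-\Ent_s([s+e])\le2q.
\end{align*}
Hence $\sum_jI_j\le4q$, and summing \eqref{step} we arrive at
\begin{equation}\label{summed}
h_1-h_{s+1}\le\frac{2q}{k}+s\log\Delta_k.
\end{equation}

Put $L:=\log\binom{w}{w/2}=w-O(\log w)$. In $\Psi_1$ the register of $\pi_1$ has not yet been touched, so $h_1=L$. The output equals $U_{s+1}$ with probability at least $1/9$, so Fano's inequality gives $h_{s+1}\le1+8L/9$. Choose $k=\lfloor(\log w)/8\rfloor$. By \eqref{orbits} and the assumption $s\le\sqrt w$,
\[
s\log\Delta_k\le4w^{3/4}\log(w+1)=o(w).
\]
It now follows from \eqref{summed} that
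\[
q\ge\frac k2\Big(\frac L9-o(w)\Big)=\Big(\frac1{144}-o(1)\Big)w\log w,
\]
uniformly in $s$, which proves the theorem.
\end{proof}

\subsection{On Theorem \ref{main} and its corollaries}

\begin{proof}[Proof of Theorem \ref{main}]
The problem is symmetric in the two players, so we may assume that Bob speaks first. Put $t=2r+1$, and let $w$ be the largest even integer with $4(t+1)w\le n-5$. For $n$ large and $r\le n^{1/4}$ we have
\[
w\ge\frac{n}{20r},\qquad\log w\ge\frac12\log n,\qquad2r\le\sqrt w.
\]
Running the given protocol on the graph of Lemma \ref{graph}, which satisfies the promise, computes $|U_t\cap V|\bmod2$. By Lemma \ref{fourier} we obtain a protocol of cost $2q$ that meets the hypotheses of Theorem \ref{chasing} with $s=2r$. Therefore
\[
2q\ge\frac{w\log w}{150}\ge\frac{n\log n}{6000\,r}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{others}]
With $t$ and $w$ as above, Lemma \ref{graph} provides graphs on any number of vertices from $n-3$ to $n$. By the preceding proof, it is enough to show that each problem distinguishes case ii) of that lemma from case iii).

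The vertices $x$ and $x'$ are connected in case ii) only. When the number of vertices is even, the graph is bipartite in case ii) only, and has a perfect matching in case ii) only. (For bipartiteness with $n$ odd, add an isolated vertex.) Deleting the distinguished edge leaves an acyclic graph in case ii) only. For planarity, take the graph on $n-3$ vertices, add three new vertices, and join these to one another and to $x$ and $x'$. In case ii) the result contains a subdivision of $K_5$. In case iii) it consists of $K_5$ less an edge, with two cycles each attached at a single vertex, and so it is planar.

For the upper bounds, a spanning forest of Alice's edges suffices for connectivity and $s$--$t$ connectivity. It suffices for bipartiteness and acyclicity too, if she also reports whether her own graph has the property. For planarity she sends all her edges, unless there are more than $3n$ of them, in which case the graph is not planar.
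\end{proof}

\begin{proof}[Proof of Corollary \ref{streaming}]
List Bob's edges before Alice's. In the graphs above the number of edges of each player is fixed, so each knows the positions of their edges in the list. The players can then simulate an algorithm with $p$ passes and $\ell$ qubits of memory by $2p-1$ messages of $\ell$ qubits each. Thus $(2p-1)^2\ell\ge cn\log n$. For the upper bound, the data sent by Alice in the last proof can be maintained for the whole graph in one pass.
\end{proof}

\appendix

\section{More on rounds: limitations and an open problem}\label{app}

The graphs used against protocols with $r$ messages are easy for protocols with $2r+1$ messages. The players announce $U_1,\dots,U_t$ in turn, which takes $tw\le n/4$ classical bits. So no method that ignores the number of rounds, such as discrepancy or approximate rank, can give a superlinear bound for these graphs.

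The factor $1/r$ in \eqref{main_bound} appears because the $n$ vertices are shared among about $2r$ permutations, while Theorem \ref{chasing} charges for only one of them. Sharpening the middle term of \eqref{entropy_ineq} would not remove it. If Alice knows the values of $Y\in S_w$ at $\delta w$ points, she has at most $\delta w\log w$ bits of information about $Y$, and she can compute $\delta w$ coordinates of $YU$ for every subset $U$. With $k$ of order $\log w$ this term therefore has the right size.

For a chain much longer than the number of messages, we expect that the players must learn a fixed proportion of all the edges, but we have not proved this. More generally we believe the following.

\begin{conj}
Every quantum protocol that decides the connectivity of $n$-vertex graphs with error at most $1/3$ has cost $\Omega(n\log n)$, whatever the number of messages.
\end{conj}

\end{document}
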